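\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

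\title{Minimal Torsion Curves of Arbitrary Level and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d_\E(N)$ be the least degree of a point on $X_1(N)$ coming from a $\overline{\Q}$-isogeny class $\E$ of elliptic curves. For prime powers $N$, Bourdon, Ryalls, and Watson computed $d_\E(N)$ when $\E$ is CM, and the least odd degree when $\E$ contains a rational non-CM $j$-invariant. We extend their CM formula to all $N$. For any non-CM class, we reduce the determination of $d_\E(N)$ for all $N$ to an explicit finite set of levels and curves. For rational non-CM classes we remove the restriction to odd degree: we determine $d_\E(\ell^k)$ for every class when $\ell$ is odd, and its minimum over all classes when $\ell=2$.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve with a point of order $N$ over a number field gives a point on the modular curve $X_1(N)$, and unusually large torsion corresponds to points of low degree. Bourdon, Ryalls, and Watson \cite{BRW} proposed studying these points one geometric isogeny class at a time. For a $\overline{\Q}$-isogeny class $\E$, let $d_\E(N)$ be the least degree of a closed point $[E,P]\in X_1(N)$ with $E\in\E$. A curve $E$ attaining this degree is a \textbf{minimal torsion curve of level $N$}. The class $\E$ is \textbf{rational} if it contains a curve with $j$-invariant in $\Q$.

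The main theorems of \cite{BRW} concern prime powers $N=\ell^k$. Theorem 1.1 there gives $d_\E(\ell^k)$ for classes with complex multiplication (CM). For rational non-CM classes, Theorem 1.2 gives the least \emph{odd} degree, and Theorem 1.4 places a minimal torsion curve within an inexplicit isogeny distance of a rational $j$-invariant. We strengthen all three results, beginning with the CM case. The levels $N\leq 3$ are covered by \cite{BRW}.

\begin{thm}\label{ThmCM}
Let $\E$ be the class of elliptic curves with CM by orders in an imaginary quadratic field $K$ of discriminant $\Delta_K$, with class number $h_K$ and $w_K$ roots of unity. For every $N\geq4$,
\[
d_\E(N)=\epsilon\,\frac{h_K}{w_K}\,\varphi(N)\prod_{\substack{\ell^k\| N\\ \ell\text{ inert}}}(\ell+1)\ell^{\lceil k/2\rceil-1}\prod_{\substack{\ell^k\| N\\ \ell\text{ ramified}}}\ell^{\lfloor k/2\rfloor}.
\]
Here $\epsilon=2$ in the following cases, and $\epsilon=1$ otherwise:
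\begin{enumerate}
\item some odd prime factor of $N$ splits in $K$;
\item $\Delta_K$ is odd and $4\mid N$;
\item $\ord_2\Delta_K=2$, and $\ord_2N$ is odd and at least $3$.
\end{enumerate}
Some minimal torsion curve has CM by the order of conductor $\prod\ell^{\lfloor k/2\rfloor}$. The CM conductor $\mathfrak f$ of any minimal torsion curve satisfies $\prod\ell^{\lfloor (k-1)/2\rfloor}\mid 2\mathfrak f$. Both products are over the $\ell^k\|N$ with $\ell$ not split in $K$.
\end{thm}

Now let $\E$ be any non-CM class, rational or not. Choose $E_0\in\E$ so that $F=\Q(j(E_0))$ has least possible degree, and take a model of $E_0$ over $F$. Let $S$ be a set of primes; the main cases are a single prime and all primes. Put $\Z_S=\prod_{\ell\in S}\Z_\ell$ and $\Q_S=\Z_S\otimes\Q$. Let $G\subseteq\GL_2(\Z_S)$ be generated by $-1$ and the Galois image of $E_0/F$. This group is open by \cite{Serre}, and we write $m$ for its level and $i$ for its index. Finally, set
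\[
D(N)\coloneqq\deg(X_1(N)\to X(1)),\qquad \mu(G)\coloneqq\min_T\,[T:T\cap G],
\]
where $T$ runs over the $\GL_2(\Q_S)$-conjugates of $\{\diag(1,t):t\in\Z_S^\times\}$.

\begin{thm}\label{ThmGeneral}
With this notation, let $N$ be a positive integer whose prime factors lie in $S$.
\begin{enumerate}
\item Some minimal torsion curve of level $N$ has a cyclic isogeny to $E_0$ of degree dividing $m^2/\rad(m)$, where $\rad(m)$ is the product of the primes dividing $m$.
\item The ratio $d_\E(N)/D(N)$ depends only on $\gcd(N,m^2)$.
\item We have $d_\E(N)\geq [F:\Q]\,\mu(G)\,D(N)/i$, with equality if $m^2\mid N$.
\item Suppose $S=\{\ell\}$, and let $\kappa$ be the least degree over $\Q$ of a cusp of the modular curve $X_G$. Then $\mu(G)=\kappa$ if $\ell$ is odd, and $\mu(G)\in\{\kappa,2\kappa\}$ if $\ell=2$.
\end{enumerate}
\end{thm}

Thus if the $\ell$-adic image has level $\ell^n>1$, the constant in \cite[Theorem 1.4]{BRW} may be taken to be $\ell^{2n-1}$. This answers the question in \cite[Remark 4.4]{BRW}. The following example, justified in Proposition \ref{PropSerre}, shows that the level itself would not suffice.

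\begin{ex}
Let $E_0/\Q$ have $2$-adic image 4.2.0.1, the generic image when $j=1728-t^2$, so that $m=4$. Then $d_\E(2^k)=D(2^k)$ for $k\leq3$. For $k\geq 4$ we have $d_\E(2^k)=D(2^k)/2$, and every isogeny from a minimal torsion curve to $E_0$ has degree divisible by $8$. So neither $m^2/\rad(m)$ nor $m^2$ can be lowered in this case. By contrast, for almost all $E_0/\Q$ one has $d_\E(N)=D(N)$ for every $N$.
\end{ex}

For rational classes and odd primes we obtain a complete answer, with no condition on the parity of the degree. It includes the images that are conjectured not to occur, so it does not depend on Serre's uniformity problem.

\begin{thm}\label{ThmOdd}
Let $\E$ be a rational non-CM class, let $\ell$ be an odd prime, and take $S=\{\ell\}$. One can choose $E_0/\Q$ in $\E$ so that either $G=C_{ns}^+(\ell^n)$ with $n\geq2$, or $G$ appears in the table below. In the first case,
\[
d_\E(\ell^k)=\tfrac12(\ell^2-1)\,\ell^{\,2k-2-\min(n,\lfloor k/2\rfloor)}\qquad\text{for all }k\geq1.
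\]
In the second case $d_\E(\ell^k)$ is as follows, where $\delta=\kappa(\ell^2-1)/(2i)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
G&k=1&k=2&k=3&k\geq4\\ \hline
\text{level}\leq\ell,\ \ell\nmid i&\delta&\delta\ell^2&\delta\ell^4&\delta\ell^{2k-2}\\
\text{level }\ell,\ \ell\mid i&\delta\ell&\delta\ell^2&\delta\ell^4&\delta\ell^{2k-2}\\
\text{level }\ell^2,\text{ index }\ell\text{ in }C_s^+(\ell)&\ell-1&(\ell-1)\ell&(\ell-1)\ell^3&\frac12(\ell-1)^2\ell^{2k-4}\\
\text{level }\ell^2,\text{ index }\ell\text{ in }C_{ns}^+(\ell)&\frac12(\ell^2-1)&\frac12(\ell^2-1)\ell&\frac12(\ell^2-1)\ell^3&\frac12(\ell^2-1)\ell^{2k-4}\\ \hline
9.12.0.2&1&9&27&3^{2k-3}\\
9.27.0.1&4&36&108&4\cdot3^{2k-4}\\
9.36.0.1&1&1&9&3^{2k-4}\\
9.36.0.2&1&3&27&3^{2k-4}\\
9.36.0.3&1&3&27&2\cdot3^{2k-4}\\
9.36.0.7&1&3&9&3^{2k-4}\\
9.36.0.8&1&9&27&3^{2k-3}
\end{array}
\]
\end{thm}

\begin{ex}
Points of odd degree can exist without being minimal. If $G=9.36.0.3$, the least odd degree on $X_1(81)$ is $243$ by \cite[Proposition 6.1]{BRW}, while $d_\E(81)=162$.
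\end{ex}

For $\ell=2$, points of odd degree occur only when $k\leq3$, and there degree $1$ is attained \cite[Proposition 7.1]{BRW}. We find the best possible bound for all remaining $k$. A single exceptional class appears, and only from level $1024$ onward.

\begin{thm}\label{ThmTwo}
As $\E$ ranges over all rational non-CM classes,
\[
\min_\E d_\E(2^k)=\begin{cases}2^{2k-7}&\text{if }4\leq k\leq9,\\ 2^{2k-8}&\text{if }k\geq10.\end{cases}
\]
Every such class satisfies $d_\E(2^k)\geq2^{2k-7}$ for all $k\geq4$, except for the class containing
\[
j_*=\frac{3^3\cdot5^6\cdot13^3\cdot23^3\cdot41^3}{2^{16}\cdot31^4}.
\]
\end{thm}

We do not tabulate $d_\E(2^k)$ for each $2$-adic image. Theorem \ref{ThmGeneral} and formula \eqref{EqIndex} reduce that table to a finite computation in $\GL_2(\Z/32\Z)$, which we have not carried out.

\subsection{General Approach.} A point of $X_1(\ell^k)$ coming from $\E$ determines a path of length $k$ in the tree of $\ell$-adic lattices. In the non-CM case, its degree is governed by the intersection of $G$ with a compact open group attached to this path. We give two ways of moving a path toward $E_0$ without increasing the degree. Once a path extends far enough in both directions, its group may be replaced by a one-dimensional torus, and such tori are detected by the cusps of $X_G$. Only a few short paths then remain for each $\ell$-adic image, and we treat them by hand.

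\subsection{Other Related Work.} The first two rows of the table are essentially contained in \cite[Lemma 5.3, Proposition 8.1]{BRW}. Our degree formula refines the isogeny invariance of the index of the Galois image \cite{Greenberg}, which was applied to degrees of points in \cite{BN,BRW}. For a fixed $j$-invariant, the maximal growth of degrees beyond the level is shown in \cite{BELOV}, and degrees of points with rational $j$-invariant are studied in \cite{Terao}. Gonz\'alez-Jim\'enez and Lozano-Robledo \cite{GJLR} proved the sharp bound $2^{2k-7}$ for points of order $2^k$ on non-CM curves defined over $\Q$.

Bourdon and Clark \cite{BC} found the least degree on $X_1(N)$ for each fixed CM order, and Theorem \ref{ThmCM} evaluates the minimum of their degrees over all orders in $K$. Our proof follows Clark's use of isogeny volcanoes and complex conjugation \cite{Clark}. The minimum over all $K$ is studied in \cite{CGPS}.

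\section{Background and Notation}

\subsection{Galois Representations.} The level of an open subgroup of $\GL_2(\Z_S)$ is the least $m$ such that it contains all matrices congruent to $1$ modulo $m$. We write $C_s^+(\ell^n)$ and $C_{ns}^+(\ell^n)$ for the preimages in $\GL_2(\Z_\ell)$ of the normalizers of the split and non-split Cartan subgroups modulo $\ell^n$. Labels such as 9.36.0.1 are those of \cite{RSZ}. We use the following two summaries of known results.

\begin{thm}\label{ClassOdd}
Let $E_0/\Q$ be non-CM and $S=\{\ell\}$ with $\ell$ odd. After replacing $E_0$ by a $\Q$-isogenous curve, $G$ is conjugate to one of the following:
\begin{itemize}
\item[(a)] a group of level $1$ or $\ell$;
\item[(b)] $C_{ns}^+(\ell^n)$ with $n\geq2$;
\item[(c)] a group of level $\ell^2$ and index $\ell$ in $C_s^+(\ell)$ or $C_{ns}^+(\ell)$;
\item[(d)] one of the seven groups of level $9$ listed in Theorem \ref{ThmOdd}.
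\end{itemize}
\end{thm}

\begin{proof}
By \cite[Theorem 1.1.6]{RSZ}, either $G$ appears in the tables of \cite{SZ} or in \cite[Table 1]{RSZ}, or it lies in $C_{ns}^+(27)$, in $C_{ns}^+(\ell)$ with $\ell\geq5$, or in 49.196.9.1.

The tabulated groups not of type (a)--(d) belong to curves with a rational $3$-isogeny or cyclic $25$-isogeny. They are carried to type (a) or (d) by an isogeny \cite[Lemma 5.3 and \S6.2]{BRW}. Subgroups of $C_{ns}^+(27)$ are excluded by \cite{BBHJM}. Images in $C_{ns}^+(\ell)$ are of type (a), (b), or (c) by \cite[Theorem 1.6]{Furio} and the version for $\ell=5$ proved in the same paper. An image contained in 49.196.9.1 is equal to it \cite[Corollary 3]{BE}, and this group has index $7$ in $C_s^+(7)$.
\end{proof}

Type (c) has recently been excluded for $\ell>7$ in \cite{BFL} and for $\ell=7$ in \cite{AZ,Nguyen}. We do not need these results.

\begin{thm}[{\cite[Theorem 1.1, Remark 1.4]{RZ} and \cite{SZ}}]\label{ClassTwo}
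Let $E_0/\Q$ be non-CM and $S=\{2\}$. Then $i\leq48$, or $G=C_{ns}^+(16)$ and $i=64$, or $i=96$ and $j(E_0)$ is one of
\[
2^{11},\quad 2^4\cdot17^3,\quad 257^3/2^8,\quad 4097^3/2^4,\quad j_*,\quad -857985^3/62^8.
\]
\end{thm}

\subsection{Lattices and Modular Curves.}\label{SecLattices} The homothety classes of lattices in $\Q_\ell^2$ are the vertices of an $(\ell+1)$-regular tree. Let $v_0=[\Z_\ell^2]$. The vertices at distance $r$ from $v_0$ correspond to $\PP^1(\Z/\ell^r\Z)$. Paths are always oriented and without backtracking.

Suppose $\E$ is non-CM, and identify the adelic Tate module of $E_0$ with $\widehat\Z^2$. An isogeny $E\to E_0$ identifies the Tate module of $E$ with a lattice $L$ in $V=\widehat\Z^2\otimes\Q$, and the torsion of $E$ with $V/L$. Since $\operatorname{End}(E_0)=\Z$, the geometric points of $X_1(N)$ coming from $\E$ correspond to the pairs $(L,P)$, with $P\in V/L$ of order $N$, modulo $\Q^\times$. The group $\Gal_F$ acts on these pairs through the adelic representation $\rho$ of $E_0$. Taking $N=1$ identifies $\E$ with a restricted product of trees. Distance in the $\ell$-adic tree is $\ord_\ell$ of the degree of a cyclic isogeny.

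For $S=\{\ell\}$, we regard $X_G$ as a curve over $\Q$, possibly geometrically disconnected. Its geometric cusps are the double cosets $G\backslash\GL_2(\Z_\ell)/\mat1{*}01$. An automorphism with cyclotomic character $t$ acts on them by right multiplication by $\diag(t,1)$; see \cite[VI.5]{DR}.

\subsection{Complex Multiplication.}\label{SecCM} A point of $X_1(N)$ with CM by an order in $K$ has the form $(\C/L,P)$, with $L\subset K$ a lattice and $P\in K/L$. The pair $(L,P)$ is unique modulo $K^\times$, and complex conjugation sends it to $(\overline L,\overline P)$. If $\sigma\in\Aut(\C/K)$ restricts to the Artin symbol of a finite id\`ele $s$, then $\sigma$ sends it to $(s^{-1}L,s^{-1}P)$ \cite[Theorem 5.4]{Shimura}. For the order $\OO_f$ of conductor $f$ we have
\[
\Phi(f)\coloneqq[\widehat\OO_K^\times:\widehat\OO_f^\times]=f\prod_{\ell\mid f}\Bigl(1-\Bigl(\frac{\Delta_K}{\ell}\Bigr)\frac1\ell\Bigr).
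\]

\section{Preliminary Results}

In this section $\E$ is non-CM. We express $d_\E(N)$ in terms of $G$, and then describe the subgroups that occur in this expression.

\subsection{Fields of Definition.} The first lemma goes back to Elkies \cite{Elkies}, whose argument we recall.

\begin{lem}\label{LemCentral}
We have $F\subseteq\Q(j(E))$ for every $E\in\E$.
\end{lem}

\begin{proof}
The stabilizer of $\E$ in $\Gal_\Q$ preserves degrees of isogenies, so it acts on each tree. The orbit of $E_0$ is finite. Its projection to each tree has a center, which is a stable vertex or a stable edge, and is $v_0$ for almost all $\ell$. Choosing that vertex, or one end of that edge, defines a curve $E_1\in\E$. An automorphism fixing $j(E)$ stabilizes $\E$ and fixes a vertex in every tree. It therefore reverses no edge, and so fixes $j(E_1)$. Thus $\Q(j(E_1))\subseteq\Q(j(E))$ for all $E\in\E$, and $\Q(j(E_1))=F$ by the choice of $E_0$.
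\end{proof}

\subsection{A Degree Formula.} Let $U_1(N)\subseteq\GL_2(\Z_S)$ consist of the matrices congruent to $\mat1{*}0{*}$ modulo $N$. Define
\[
\mu_N(G)\coloneqq\min_U\,[U:U\cap G],
\]
where $U$ runs over the $\GL_2(\Q_S)$-conjugates of $U_1(N)$. The index $[U:U\cap G]=\#(UG/G)$ cannot increase when $U$ is replaced by a subgroup. Hence
\begin{equation}\label{EqMono}
\mu_N(G)\geq\mu_{N'}(G)\geq\mu(G)\qquad\text{if }N\mid N'.
\end{equation}

\begin{prop}\label{PropDegree}
If the prime factors of $N$ lie in $S$, then $d_\E(N)=[F:\Q]\,\mu_N(G)\,D(N)/i$.
\end{prop}

\begin{proof}
By Lemma \ref{LemCentral}, the degree of the point $(L,P)$ is $[F:\Q]$ times the size of its $\Gal_F$-orbit. Since $\rho(\sigma)$ preserves volumes, $\sigma$ fixes this point if and only if $\rho(\sigma)(L,P)=(L,\pm P)$. Replacing $L_\ell$ by $\Z_\ell^2$ for all $\ell\notin S$ can only enlarge the stabilizer, so we assume this has been done.

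The stabilizer $U$ of $(L,P)$ in $\GL_2(\Q_S)$ is conjugate to $U_1(N)$, and every conjugate occurs. Haar measure on $\GL_2(\Q_S)$ is invariant under conjugation, so the ratio of the volumes of $G$ and $\pm U$ is $D(N)/i$. As $-1\in G$, the orbit has size
\begin{equation}\label{EqOrbit}
[G:G\cap\pm U]=\frac{D(N)}{i}\,[\pm U:\pm U\cap G]=\frac{D(N)}{i}\,[U:U\cap G].
\end{equation}
Taking the minimum over $U$ gives the result.
\end{proof}

\subsection{Stabilizers and Paths.} Fix $\ell$ and $k\geq1$. Let $L\subset\Q_\ell^2$ be a lattice, let $P\in\Q_\ell^2/L$ have order $\ell^k$, and put $L'=L+\Z_\ell P$. The stabilizer of $(L,P)$ is
\[
U=\{g\in\GL(L):(g-1)L'\subseteq L\}.
\]
It depends only on the path of length $k$ from $[L]$ to $[L']$.

Every vertex has at least three neighbors, so this path extends to a doubly infinite path that comes no closer to $v_0$. The ends of the latter are lines spanned by primitive vectors $p,q\in\Z_\ell^2$. Its vertices are the classes of $\langle\ell^jp,q\rangle$ for $j\in\Z$, and these lie at distance $c+|j|$ from $v_0$, where
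\[
c\coloneqq\ord_\ell\det(p,q).
\]
The vertex with $j=0$ lies on the original path. After scaling, and exchanging $p$ and $q$ if necessary, we therefore have
\[
L=\langle\ell^ap,q\rangle,\qquad L'=\langle\ell^{-b}p,q\rangle,\qquad a,b\geq0,\quad a+b=k.
\]
In particular $[L]$ is at distance $a+c$ from $v_0$. In the basis $p,q$, the stabilizer is
\[
U(p,q;a,b)\coloneqq\begin{pmatrix}1+\ell^k\Z_\ell&\ell^a\Z_\ell\\ \ell^b\Z_\ell&\Z_\ell^\times\end{pmatrix}\supseteq\begin{pmatrix}1&0\\0&\Z_\ell^\times\end{pmatrix}\eqqcolon T(p,q).
\]
We call the groups $T(p,q)$ \textbf{tori}. They are the groups $T$ in the definition of $\mu$. We can also write $T(p,q)=\{1+(t-1)\varepsilon:t\in\Z_\ell^\times\}$, where $\varepsilon$ is the idempotent with $\varepsilon p=0$ and $\varepsilon q=q$.

\section{Properties of Minimal Torsion Curves}

In this section we prove Theorem \ref{ThmGeneral}. The main step is the following local statement.

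\subsection{Moving a Path.}

\begin{prop}\label{PropLocal}
Let $n,k\geq1$, and let $H\subseteq\GL_2(\Z_\ell)$ be a subgroup of level dividing $\ell^n$.
\begin{enumerate}
\item Among the groups $U=U(p,q;a,b)$ with $a+b=k$, the least value of $[U:U\cap H]$ is attained by one with $a+c\leq2n-1$.
\item If $a,b\geq n$, then $[U:U\cap H]=[T:T\cap H]$ for $T=T(p,q)$. Consequently, for $k\geq2n$ the least value in (1) is $\mu(H)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M=M_2(\Z_\ell)$, and choose bases $p,p'$ and $q',q$ of $\Z_\ell^2$. Then $L'=\langle\ell^{-b}p,\ell^cp'\rangle$ and $L=\langle\ell^{a+c}q',q\rangle$. Hence $U\cap\GL_2(\Z_\ell)=(1+J)\cap\GL_2(\Z_\ell)$, where
\[
J=\{X\in M:XL'\subseteq L\}=\{X\in M: Xp\in\langle\ell^{k+c}q',\ell^bq\rangle,\ Xp'\in\langle\ell^aq',q\rangle\}.
\]
Haar measure on $\GL_2(\Z_\ell)$ is the restriction of additive Haar measure on $M$. So $U\cap(1+\ell^nM)$ has index $[\ell^nM:J\cap\ell^nM]$ in $1+\ell^nM$. Let $\overline H,\overline J,\overline U$ be the reductions of $H$, $J$, and $U\cap\GL_2(\Z_\ell)$ modulo $\ell^n$. Writing $x^+=\max(x,0)$, we obtain
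\begin{equation}\label{EqIndex}
[H:H\cap U]=\ell^{e}\,[\overline H:\overline H\cap\overline U],\qquad e=(a-n)^++(b-n)^++(k+c-n)^+.
\end{equation}
For fixed $k$ all the groups $U$ have the same volume, so minimizing $[U:U\cap H]$ is the same as minimizing \eqref{EqIndex}.

Let $U_*,J_*,e_*$ belong to a second path of length $k$. Every $X\in\overline J$ has determinant divisible by $\ell$, so $1+X$ is invertible exactly when $\tr X\not\equiv-1\pmod\ell$. In an additive subgroup of $\overline J$, the proportion of such $X$ is $1$ if the trace vanishes identically modulo $\ell$, and $1-1/\ell$ otherwise. This proportion cannot decrease on passing to a subgroup. Thus $[\overline U:\overline U\cap\overline U_*]\leq[\overline J:\overline J\cap\overline J_*]$, and \eqref{EqIndex} gives
\begin{equation}\label{EqCompare}
[H:H\cap U_*]\leq\ell^{e_*-e}\,[\overline J:\overline J\cap\overline J_*]\cdot[H:H\cap U].
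\end{equation}
We apply this to two moves.

First suppose $a>n$, and replace $(a,b)$ by $(a-1,b+1)$. If $b\geq n$, then $e_*=e$ and $\overline J_*=\overline J$. If $b<n$, then $e_*=e-1$ and $\overline J_*$ has index $\ell$ in $\overline J$.

Next suppose $c\geq n$ and $a+c>n$, and replace $p$ by $p_*=p+\ell^{c-1}q'$. This vector is primitive and $\ord_\ell\det(p_*,q)=c-1$. Since $k+c-1\geq n$, we have $e_*=e-1$. For the same reason,
\[
\overline J=\{X:\im X\subseteq\langle\ell^aq',q\rangle,\ Xp\in\langle\ell^bq\rangle\}\subseteq M_2(\Z/\ell^n\Z),
\]
and $\overline J_*$ has this description with $p_*$ in place of $p$. On $\overline J$, the homomorphism $X\mapsto Xp_*-Xp=\ell^{c-1}Xq'$ takes values in $\langle\ell^{n-1}q\rangle$, a group of order $\ell$. Its kernel lies in $\overline J_*$, so $[\overline J:\overline J\cap\overline J_*]\leq\ell$.

By \eqref{EqCompare}, neither move increases the index, and each lowers $a+c$. When neither applies, we have $a\leq n$, and either $c<n$ or $a+c\leq n$. This proves (1).

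If $a,b\geq n$, then $\overline J$ is independent of $a$ and $b$, and $e=2k+c-3n$. The volume of $U$ is a constant times $\ell^{-2k}$, so $[U:U\cap H]$ is independent of $a,b\geq n$. As $a,b\to\infty$, the compact groups $U$ decrease to $T$, and so eventually lie in the open set $TH$. Then $UH=TH$, which gives the first claim of (2). The second follows because every $U$ contains a torus.
\end{proof}

\subsection{Proof of Theorem \ref{ThmGeneral}.} The product of the groups $\GL_2(\Z_\ell)$ with $\ell\in S$ and $\ell\nmid m$ is a direct factor of $G$. At these primes the standard choices of $U$ and $T$ contribute index $1$ and require no isogeny. In studying $\mu_N(G)$ and $\mu(G)$, we may therefore keep only the primes dividing $m$.

Fix such a prime $\ell$, and put $n=\ord_\ell m$ and $k=\ord_\ell N$. Let $W$ be a compact subgroup of the product of the groups $\GL_2(\Q_{\ell'})$ at the other primes. Let $H$ be the projection to $\GL_2(\Z_\ell)$ of $G\cap(\GL_2(\Q_\ell)\times W)$. Then $H$ has level dividing $\ell^n$, and every compact subgroup $U_\ell\subset\GL_2(\Q_\ell)$ satisfies
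\[
[U_\ell\times W:(U_\ell\times W)\cap G]=[U_\ell:U_\ell\cap H]\cdot[W:W\cap G].
\]
So we may optimize one prime at a time. If $k=0$, the choice $U_\ell=\GL_2(\Z_\ell)$ is optimal because it contains $H$. If $k\geq1$, Proposition \ref{PropLocal}(1) gives an optimal choice with $[L_\ell]$ at distance at most $2n-1$ from $v_0$. Starting from a minimizing $U$ and making these replacements in turn proves (1).

If $k\geq2n$, then by Proposition \ref{PropLocal}(2) the minimum over $U_\ell$ equals the minimum over tori, for every $W$. Hence $\mu_N(G)$ depends only on $\gcd(N,m^2)$, and it equals $\mu(G)$ when $m^2\mid N$. With \eqref{EqMono} and Proposition \ref{PropDegree}, this proves (2) and (3).

For (4), \S\ref{SecLattices} shows that the degrees of the cusps are the indices $[\Z_\ell^\times:\det(G\cap B)]$, where $B$ runs over the conjugates of $\mat{*}{*}01$ in $\GL_2(\Z_\ell)$. For any torus $T$, the group $T\cap G$ lies in some $B$, and $\det:T\to\Z_\ell^\times$ is an isomorphism. Thus $\mu(G)\geq\kappa$.

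Conversely, take $B$ giving the index $\kappa$. If $\ell$ is odd, choose $g\in G\cap B$ whose determinant topologically generates $\det(G\cap B)$. Its eigenvalues $1$ and $\det g$ are distinct, so $g$ lies in a torus, and $\mu(G)\leq\kappa$. If $\ell=2$, the same argument applied to the procyclic group $\det(G\cap B)\cap(1+4\Z_2)$ gives $\mu(G)\leq2\kappa$. In that case both $\mu(G)$ and $\kappa$ are powers of $2$. \qed

\subsection{Images of Index Two.} By Jones \cite{Jones}, the hypotheses of part (1) below hold for almost all elliptic curves over $\Q$, ordered by height.

\begin{prop}\label{PropSerre}
Let $E_0/\Q$ be a non-CM elliptic curve of discriminant $\Delta$, and let $\E$ be its class.
\begin{enumerate}
\item If the adelic image has index $2$ and $\Delta\notin\pm\Q^{\times2}$, then $d_\E(N)=D(N)$ for all $N$.
\item If the $2$-adic image is 4.2.0.1, then $d_\E(2^k)=D(2^k)$ for $k\leq3$. For $k\geq4$ we have $d_\E(2^k)=D(2^k)/2$, and every isogeny from a minimal torsion curve to $E_0$ has degree divisible by $8$.
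\end{enumerate}
\end{prop}

\begin{proof}
Take $S$ to be all primes in (1), and $S=\{2\}$ in (2). Then $G=\{g:\sgn(g)=\chi(\det g)\}$, where $\sgn$ is the sign character of $\GL_2(\F_2)$ and $\chi$ is the character of $\Q(\sqrt\Delta)$; see \cite[\S5.5]{Serre}. In (2), $\chi$ is the character $\chi_{-4}$ of $\Q(\sqrt{-1})$.

A $2$-adic torus lies in $\GL_2(\Z_2)$ if and only if $c\leq1$, since $2^c\varepsilon$ is integral and nonzero modulo $2$. On this torus $\sgn$ is trivial if $c=0$, and is $\chi_{-4}\circ\det$ if $c=1$. So $\mu(G)=2$ in case (1), and the claim follows from Theorem \ref{ThmGeneral}(3).

In case (2), $T(p,q)\subseteq G$ if and only if $c=1$. The two unipotent subgroups of $U(p,q;a,b)$ lie in $G$ only if they are trivial modulo $2$, that is, only if $a,b\geq c+1$. Together with Proposition \ref{PropLocal}(2), this shows that $U(p,q;a,b)\subseteq G$ if and only if $c=1$ and $a,b\geq2$. This is possible exactly when $k\geq4$, and it forces $a+c\geq3$.
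\end{proof}

\section{Results for non-CM classes and odd primes}

In this section and the next, $E_0$ is defined over $\Q$ and $S=\{\ell\}$ with $\ell$ odd. Thus $D(\ell^k)=\frac12(\ell^2-1)\ell^{2k-2}$ and $\det G=\Z_\ell^\times$. By Theorem \ref{ClassOdd}, the following result and Proposition \ref{PropThree} together prove Theorem \ref{ThmOdd}.

\begin{prop}\label{PropOdd}
The values in Theorem \ref{ThmOdd} hold for groups of types (a), (b), and (c).
\end{prop}

\subsection{A Preliminary Result.} Let $\overline G$ be the reduction of $G$ modulo $\ell$, and let $\g\subseteq M_2(\F_\ell)$ be the subspace of reductions of those $X$ with $1+\ell X\in G$. Let $s_k$ be the least size of a $G$-orbit of paths of length $k$. An element of $G$ that fixes a vertex also fixes the path from $v_0$ to it. So the stabilizer of a path of length $k$ fixes a vertex at each distance $r\leq\lceil k/2\rceil$ from $v_0$.

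\begin{lem}\label{LemOrbits}
The following hold for $k\geq1$.
\begin{enumerate}
\item We have $d_\E(\ell^k)\geq s_k$. If $G$ contains all scalars, then $d_\E(\ell^k)=\frac12\varphi(\ell^k)s_k$.
\item We have $s_{k+1}\leq\ell s_k$.
\item If $k\leq2r$, then $2s_k$ is at most the order of the image of $G$ in $\PGL_2(\Z/\ell^r\Z)$.
\item If $\g$ preserves no line in $\F_\ell^2$, then every orbit of paths of length $3$ has size divisible by $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
Over each path lie $\varphi(\ell^k)/2$ points $(L,\pm P)$, and the scalars permute them transitively. This gives (1). A path can be extended by a final edge in $\ell$ ways, which gives (2).

Complex conjugation is $\diag(1,-1)$ in some basis of $\Z_\ell^2$, so it fixes a path of length $2r$ centered at $v_0$. The action of $G$ on the ball of radius $r$ factors through $\PGL_2(\Z/\ell^r\Z)$, where complex conjugation is nontrivial. This gives (3).

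In (4), the pro-$\ell$ group $\ker(G\to\overline G)$ fixes no vertex at distance $2$ from $v_0$, and hence no path of length $3$. So all of its orbits on such paths have size divisible by $\ell$.
\end{proof}

\subsection{Proof of Proposition \ref{PropOdd}.} \emph{Type (a).} Theorem \ref{ThmGeneral} gives the values for $k\geq2$. For $k=1$, we must show that $\mu_\ell(G)$ is $\ell\kappa$ if $\ell\mid i$, and $\kappa$ otherwise.

Among the $g\in\overline G$ with eigenvalue $1$, choose one for which the order $\nu$ of $\det g$ is largest. Complex conjugation shows that $\nu\geq2$, so $g$ is diagonalizable. Lift its eigenvectors to a basis $p,q$ of $\Z_\ell^2$, with $p$ belonging to the eigenvalue $1$. The torus $T(p,q)$ shows that $\mu(G)\leq(\ell-1)/\nu$. On the other hand, for any $U$ with $k\geq1$, every element of $U\cap G$ has eigenvalue $1$ modulo $\ell$. Taking determinants modulo $\ell$, we see that the prime-to-$\ell$ part of $[U:U\cap G]$ is at least $(\ell-1)/\nu$. Hence $\kappa=\mu(G)=(\ell-1)/\nu$.

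The groups $U(p,q;1,0)$ and $U(p,q;0,1)$ reduce to groups of order $\ell(\ell-1)$ containing $g$, so $\mu_\ell(G)\leq\ell\kappa$. If $\ell\mid i$, the integrality of \eqref{EqOrbit} forces $\ell\mid\mu_\ell(G)$, and so $\mu_\ell(G)=\ell\kappa$. If $\ell\nmid i$, then $\ell$ divides $\#\overline G$. By \cite[Proposition 15]{Serre}, either $\overline G=\GL_2(\F_\ell)$, or $\overline G$ lies in a Borel subgroup and contains its unipotent elements. In both cases $\overline G$ contains all unipotent elements fixing $p$ or all those fixing $q$. One of our two groups then gives $\mu_\ell(G)=\kappa$.

\smallskip
\emph{Type (b).} Here $G$ contains all scalars and is transitive on $\PP^1(\Z/\ell^r\Z)$ for all $r$. Taking $r=\lceil k/2\rceil$ gives $s_k\geq(\ell+1)\ell^{r-1}$. If $k\leq2n$, the image of $G$ in $\PGL_2(\Z/\ell^r\Z)$ has order $2(\ell+1)\ell^{r-1}$, so equality holds by Lemma \ref{LemOrbits}(3). This proves the formula for $k\leq2n$, and Theorem \ref{ThmGeneral}(2) gives the rest.

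\smallskip
\emph{Type (c).} The group $\overline G$ is a full Cartan normalizer, of order prime to $\ell$, and $\dim\g=3$. Since $\det G=\Z_\ell^\times$, some element of $\g$ has nonzero trace. Averaging its $\overline G$-conjugates shows that $1\in\g$, so $G\supseteq1+\ell\Z_\ell$. Each root of unity in $\Z_\ell$ is the limit of the $\ell^r$-th powers of an element of $G$ congruent to it. Hence $G$ contains all scalars.

Write $\g=\{X:\tr(XY)=0\}$. Then $\tr Y=0$, and conjugation by $\overline G$ preserves $\F_\ell Y$. As $\overline G$ is irreducible, $Y$ is not nilpotent. So $\g$ is not a Borel subalgebra, and it preserves no line.

Let $s$ be the least size of a $\overline G$-orbit on $\PP^1(\F_\ell)$. It is $2$ in the split case and $\ell+1$ in the non-split case. The size of any orbit of paths is a multiple of the size of such an orbit, which is prime to $\ell$. Thus $s_1,s_2\geq s$, and $s_3\geq\ell s$ by Lemma \ref{LemOrbits}(4). For $k\leq2$ the value $s$ is attained. In the split case, use the two neighbors of $v_0$ fixed by the Cartan subgroup; in the non-split case, use Lemma \ref{LemOrbits}(3). By Lemma \ref{LemOrbits}(2) we get $(s_1,s_2,s_3)=(s,s,\ell s)$, which gives the values for $k\leq3$.

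The index $i$ is $\ell^2(\ell+1)/2$ in the split case and $\ell^2(\ell-1)/2$ in the non-split case. For $k\geq4$ it therefore suffices to show that $\mu(G)=(\ell-1)/2$.

The group $\overline G$ contains two noncommuting involutions, while the centralizer of $Y$ is commutative. So some involution $\tau\in\overline G$ satisfies $\tau Y\tau^{-1}=-Y$. Then $\tr(\tau Y)=0$, so $(1-\tau)/2\in\g$. Lift $\tau$ to an involution in $G$. The torus with $\varepsilon=(1-\tau)/2$ meets $G$ in a group containing all elements with $t\equiv\pm1\pmod\ell$. Thus $\mu(G)\leq(\ell-1)/2$.

Suppose a torus $T$ gave a smaller index. Then $T\cap G$ would contain all elements with $t\equiv1\pmod\ell$, and one with $t\not\equiv\pm1\pmod\ell$. Its idempotent would be integral, and in a suitable basis we would have $\diag(0,1)\in\g$ and $\diag(1,t)\in\overline G$. So $Y$ would be antidiagonal with both entries nonzero. But then $\diag(1,t)$ does not preserve $\F_\ell Y$, since $t^2\neq1$ in $\F_\ell$. This is a contradiction. \qed

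\section{Results for non-CM classes and $\ell=3$}

In suitable bases, the seven remaining groups have the following descriptions; generators are listed in \cite{SZ}.
\begin{itemize}
\item The group 9.27.0.1 has level $9$, with $\overline G=\GL_2(\F_3)$ and $\g$ consisting of the scalars.
\item The groups 9.36.0.1, 9.36.0.2, and 9.36.0.3 are generated by $\diag(\pm1,\pm1)$ and the matrices $1+3(x_{jk})$ satisfying, respectively, $x_{11}\equiv0$, $x_{12}+x_{21}\equiv0$, and $x_{11}\equiv x_{22}$ modulo $3$.
\item The groups 9.12.0.2, 9.36.0.7, and 9.36.0.8 have the form $G'\cup\zeta G'\cup\zeta^2G'$, where $\zeta=\frac12\mat{-1}{1}{-3}{-1}$ has order $3$. For 9.12.0.2, the group $G'$ consists of all $\mat{u}{3x}{9y}{v}\in\GL_2(\Z_3)$ with $x,y\in\Z_3$. For 9.36.0.7 we add the condition $u\equiv\pm1\pmod9$, and for 9.36.0.8 the condition $u\equiv\pm v\pmod9$.
\end{itemize}

\begin{prop}\label{PropThree}
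The values in Theorem \ref{ThmOdd} hold for these seven groups.
\end{prop}

\begin{proof}
Let $e_1,e_2$ be the standard basis. All the groups except 9.27.0.1 preserve $\pm e_1$ modulo $3$, so $d_\E(3)=1$ for them. All except 9.36.0.1 and 9.36.0.7 contain all scalars.

\smallskip
(1) \emph{The group} 9.27.0.1. Transitivity on $\PP^1(\F_3)$ gives $d_\E(3)=s_1=4$. We claim that the stabilizer of a path of length at least $2$ contains no element of order $3$ modulo $3$. This is clear if it fixes two neighbors of $v_0$. Otherwise it fixes a vertex at distance $2$. Up to scalars and conjugation, such an element would then be $\mat ux01$ modulo $9$, with $u\equiv1$ and $x\not\equiv0$ modulo $3$. Its cube is $\mat1{3x}01$, contrary to the description of $\g$.

The stabilizer therefore has image of order at most $2$ in $\PGL_2(\F_3)$, so $s_k\geq12$ for $k\geq2$. The image of $G$ in $\PGL_2(\Z/9\Z)$ has order $24$, so $s_k=12$ for $2\leq k\leq4$ by Lemma \ref{LemOrbits}(3). This gives the degrees $36$, $108$, and $324$, and Theorem \ref{ThmGeneral}(2) gives the rest.

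\smallskip
(2) \emph{The group} 9.36.0.1. This is $\pm U(e_1,e_2;1,1)$, so $\mu_{3^k}(G)=1$ for all $k\geq2$.

\smallskip
(3) \emph{The groups} 9.36.0.2 \emph{and} 9.36.0.3. Each fixes a path of length $2$, and in each case $\g$ preserves no line. So $s_2=1$ and $s_3=3$ by Lemma \ref{LemOrbits}. The first group contains $T(e_1,e_2)$, so it has $\mu(G)=1$. If the second contained a torus, then $1-2\varepsilon\in G$ would make $\varepsilon$ diagonal modulo $3$, and $1+3\varepsilon\in G$ would make its diagonal entries congruent. This is impossible for an idempotent of rank one. The torus with $\varepsilon=\frac12\mat1111$ gives index $2$, so $\mu(G)=2$.

\smallskip
(4) \emph{The groups} 9.12.0.2, 9.36.0.7, \emph{and} 9.36.0.8. The ring $\Z_3[\zeta]$ is the maximal order of a ramified quadratic extension of $\Q_3$, so $\zeta$ fixes only two vertices. The Sylow pro-$3$ subgroup of $G$ containing $\zeta$ therefore fixes no path of length $2$, and $3\mid s_2$. As $s_1=1$, we get $s_2=3$. Hence $d_\E(9)=9$ for the two groups containing all scalars. For 9.36.0.7, the index $3$ subgroup $G'$ preserves $\pm e_1$ modulo $9$, so $d_\E(9)=3$.

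The first two groups contain $U(e_1,e_2;1,2)$, so they have $\mu_{3^k}(G)=1$ for $k\geq3$. For 9.36.0.8, the same $U$ gives $\mu_{27}(G)\leq3$, and by \eqref{EqMono} it remains to show that $\mu(G)\geq3$. Using $\zeta$ and the triangular unipotent elements of $G'$, every line in $\Q_3^2$ can be moved to $\Q_3e_1$ or $\Q_3e_2$. Every triangular element of $G$ lies in $G'$. So an element of $G$ with eigenvalue $1$ has determinant $\pm1$ modulo $9$, and $\mu(G)\geq3$.
\end{proof}

\section{Results for non-CM classes and $\ell=2$}

Here $S=\{2\}$. Theorem \ref{ThmTwo} will follow from an analysis of the images of index greater than $48$.

\begin{prop}\label{PropTwo}
If $G=C_{ns}^+(16)$, or if $j(E_0)$ is $2^{11}$ or $257^3/2^8$, then $\mu(G)\geq2$. If $j(E_0)=j_*$, then $\mu_{2^k}(G)=1$ if and only if $k\geq10$.
\end{prop}

\begin{proof}
Suppose $C_{ns}^+(16)$ contains a torus, and let $g$ be its element with $t=3$. Since $\tr g\not\equiv0\pmod{16}$, the reduction of $g$ lies in the Cartan subgroup. So $g\equiv x+y\omega\pmod{16}$, where $\omega^2+\omega+1=0$. As $g$ is not scalar modulo $16$, we have $16\nmid y$. Then $(g-x)/y\equiv\omega\pmod2$ has no eigenvalue in $\Q_2$, a contradiction.

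For the other groups we use the generators given in \cite[Theorem 1.1]{RZ}. They act there on row vectors. The families of groups $U$ and $T$ are stable under transposition, so we may let the same matrices act on column vectors.

\smallskip
\emph{The cases $j=2^{11}$ and $j=257^3/2^8$.} The level is $16$, and we compute modulo $16$, where $G$ has order $256$. The generators are $A=\mat7{14}01$ and, respectively,
\[
B=\mat156{11},\ C=\mat3007\qquad\text{or}\qquad B=\mat1563,\ C=\mat5001.
\]
The matrix $R=(AB)^2$ is $\mat7{14}47$ or $\mat7647$, and in both cases $R^2=\mat9489$ and $R^4=\mat1801$. The lower left entries of $B,R,R^2$ have valuations $1,2,3$. The upper right entries of $B,R,R^2,R^4$ have valuations $0,1,2,3$. So the orbits of the lines $\langle e_1\rangle$ and $\langle e_2\rangle$ have sizes at least $8$ and $16$. These orbits are distinct because $G$ is upper triangular modulo $2$, so they exhaust the $24$ points of $\PP^1(\Z/16\Z)$. The upper and lower triangular subgroups thus have orders $32$ and $16$.

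Let $\Lambda$ be the group of order $16$ generated by $C$ and $\diag(\pm1,\pm1)$. The diagonal parts of $-1,C,A$ generate $\Lambda$, since $C^2=\diag(9,1)$. So the upper triangular subgroup maps onto $\Lambda$ with kernel $\{1,R^4\}$. The lower triangular subgroup contains $-1$, $C$, and $\mat10{12}{-1}$, which is $R^2AR$ or $R^6AR$, respectively. Its group of diagonal parts is therefore also $\Lambda$.

Suppose $T(p,q)\subseteq G$. After conjugating in $G$, we may take $q=e_1$ or $q=e_2$. The second choice is impossible, since $\diag(1,5)\notin\Lambda$. So the torus consists of the matrices $\mat t{(t-1)z}01$ for some $z\in\Q_2$. If $j=2^{11}$, this is impossible because $\diag(5,1)\notin\Lambda$. If $j=257^3/2^8$, comparing $t=5$ with $C$ and $t=7$ with $A$ gives $4z\equiv0$ and $6z\equiv6$ modulo $8$. These congruences are incompatible.

\smallskip
\emph{The case $j=j_*$.} The level is $32$, and the generators are the reductions of
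\[
A=\mat{-3}041,\qquad B=\mat{-1}{-5}01,\qquad C=\mat1401,\qquad R=\mat{-1}{-1}21.
\]
In the basis $f_1=e_2$, $f_2=e_1-e_2$, we find
\[
A=\mat100{-3},\qquad -RCB=\mat100{-1},\qquad R=\mat01{-1}0,\qquad C=\mat5{-4}4{-3}.
\]
Since $-1$ and $-3$ topologically generate $\Z_2^\times$, the group $G$ contains $T(f_1,f_2)$. Hence $\mu_{2^k}(G)=1$ for $k\geq10$ by Proposition \ref{PropLocal}(2).

Using $R$, we see that $G$ contains all diagonal and antidiagonal matrices of $\GL_2(\Z_2)$ in this basis. Divide the lines $\langle xf_1+yf_2\rangle$ into three sets, according as $|\ord_2(x/y)|$ is $0$, $1$, or at least $2$. Each set has measure $1/3$ in $\PP^1(\Z_2)$. The diagonal and antidiagonal matrices are transitive on each of the first two sets. Since $C^rf_1=(1+4r)f_1+4rf_2$ for $r\in\Z_2$, the group $G$ is also transitive on the third. So for every line, its stabilizer in $G$ has index at least $96/3=32$ in its stabilizer in $\GL_2(\Z_2)$.

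Now suppose $U(p,q;a,b)\subseteq G$. The stabilizer of $\langle p\rangle$ in $G$ contains $\Z_2^\times T(p,q)$, so it realizes every pair of unit eigenvalues. Its unipotent subgroup must then have index at least $32$ in the group of all unipotent elements of $\GL_2(\Z_2)$ fixing $p$. It is therefore trivial modulo $32$. It contains the map $p\mapsto p$, $q\mapsto q+2^ap$, so $a\geq5$. The same argument for $\langle q\rangle$ gives $b\geq5$, and hence $k\geq10$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmTwo}.} For $k\geq4$, Proposition \ref{PropDegree} reads
\[
d_\E(2^k)=\frac{48}{i}\cdot\mu_{2^k}(G)\cdot2^{2k-7}.
\]
This is at least $2^{2k-7}$ if $i\leq48$. The curves with $j$-invariants $(s+16)^3/s$ and $(s'+16)^3/s'$ are $2$-isogenous when $ss'=2^{12}$. Taking $s=2^4$, $2^{-4}$, and $-31^4/2^8$ shows that the six $j$-invariants in Theorem \ref{ClassTwo} lie in the classes of $2^{11}$, $257^3/2^8$, and $j_*$. By Proposition \ref{PropTwo}, we therefore have $d_\E(2^k)\geq2^{2k-7}$, except when $\E$ contains $j_*$ and $k\geq10$. In that case $d_\E(2^k)=2^{2k-8}$.

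Finally, some non-CM elliptic curve over $\Q$ has a point of order $16$ over a quadratic field \cite{GJLR}. Lifting the resulting point of $X_1(16)$ gives a point of degree at most $2^{2k-7}$ on $X_1(2^k)$ for each $k\geq4$. \qed

\section{CM Elliptic Curves}

In this section we prove Theorem \ref{ThmCM}. Write $K_\ell=K\otimes\Q_\ell$ and $\OO=\OO_K\otimes\Z_\ell$, and consider the tree of lattices in $K_\ell$. The classes of fractional $\OO$-ideals form a subtree $\Sigma$. It is a doubly infinite path if $\ell$ splits, a vertex if $\ell$ is inert, and an edge if $\ell$ ramifies. The distance from a lattice to $\Sigma$, which we call its \textbf{height}, is $\ord_\ell$ of the conductor of its multiplier ring; compare \cite{Clark}.

The height of a path is the larger of the heights of its ends. The least height of a path of length $k$ is
\[
r_0=0,\qquad r_0=\lceil k/2\rceil,\qquad r_0=\lfloor k/2\rfloor
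\]
in the split, inert, and ramified cases, respectively. Call a path of length $k$ and height $r$ \textbf{low} if $\Phi(\ell^r)=\Phi(\ell^{r_0})$. This means $r=r_0$, except that $r=1$ is also allowed when $\ell=2$ splits. Call a path \textbf{real} if its lattices are all preserved by one map $z\mapsto s\overline z$ with $s\in K_\ell^\times$.

\begin{lem}\label{LemCM}
Let $x=[\C/L,P]\in X_1(N)$ with $N\geq4$, and put $L'=L+\Z P$. Let $r_\ell$ be the height of the path from $[L_\ell]$ to $[L'_\ell]$, and put $f=\prod\ell^{r_\ell}$. Then $\deg x$ equals $h_K\varphi(N)\Phi(f)/w_K$ if all these paths are real, and twice this number otherwise.
\end{lem}

\begin{proof}
The finite id\`eles preserving both $L$ and $L'$ form the group $\widehat\OO_f^\times$. It acts on $L'/L$ through a surjection onto $(\Z/N\Z)^\times$; let $W$ be the kernel. By \S\ref{SecCM}, the stabilizer of $(\C/L,P)$ in the finite id\`eles is $K^\times W$. Since $N\geq4$, this pair has no nontrivial automorphism, so $K^\times\cap W=1$. Its $\Aut(\C/K)$-orbit therefore has size
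\[
h_K\,[\widehat\OO_K^\times:W]/w_K=h_K\varphi(N)\Phi(f)/w_K.
\]
The $\Aut(\C)$-orbit has the same size if some id\`ele carries $(\overline L,\overline P)$ to $(L,P)$, and twice that size otherwise. After adjusting by $\widehat\Z^\times$, it is enough to carry $(\overline L,\overline{L'})$ to $(L,L')$. This is possible exactly when every path is real.
\end{proof}

We now decide when there is a low real path of length $k\geq1$. If $\ell^k=2$, there is always one starting at $[\OO]$. Take the edge $\Sigma$ if $2$ ramifies, and the edge to $[\Z_2+2\OO]$ otherwise. So assume $\ell^k>2$.

\subsection{$\ell$ split in $K$.} A map $z\mapsto s\overline z$ reverses $\Sigma$, so a real path contains no edge of $\Sigma$. If $\ell$ is odd, a low path lies in $\Sigma$. If $\ell=2$, each vertex of $\Sigma$ has just one neighbor outside $\Sigma$, so a low path of length at least $2$ contains an edge of $\Sigma$. In both cases no low path is real.

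\subsection{$\ell$ inert in $K$.} If $\ell$ is odd, write $\OO=\Z_\ell[\sqrt\theta]$ and consider the lattices
\begin{equation}\label{EqReal}
\Z_\ell+\ell^j\sqrt\theta\,\Z_\ell,\qquad j=\lfloor k/2\rfloor,\ \lfloor k/2\rfloor-1,\ \dots,\ -\lceil k/2\rceil.
\end{equation}
They are stable under conjugation and have heights $|j|$, so they form a low real path.

Let $\ell=2$. A path of height $r_0$ that does not have $[\OO]$ as an interior vertex has length at most $\max(r_0,2r_0-2)<k$. So a map $z\mapsto s\overline z$ preserving a low path fixes two of the three lines in $\OO/2\OO=\F_4$, and hence is the identity on $\F_4$. This is impossible, since it is Frobenius-semilinear. Thus no low path is real.

\subsection{$\ell$ ramified in $K$.} Again write $\OO=\Z_\ell[\sqrt\theta]$. If $\ord_\ell\theta=1$, the lattices \eqref{EqReal} have height $j$ for $j\geq0$ and $-j-1$ for $j<0$, so they form a low real path. The remaining case is $\ell=2$ with $\ord_2\Delta_K=2$. There $\theta\equiv3\pmod4$ and the heights are $|j|$, so \eqref{EqReal} is a low real path when $k$ is even.

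Suppose in this last case that $k\geq3$ is odd. Let $\pi=1+\sqrt\theta$, a uniformizer. A low path has length $2r_0+1$, so both $[\OO]$ and $[\pi\OO]$ are interior vertices. A map $z\mapsto s\overline z$ preserving it must be the identity on $\OO/2\OO$ and on $\pi\OO/2\pi\OO$. The first condition gives $s\equiv1\pmod2$, and the second then gives $\overline\pi\equiv\pi\pmod{2\pi}$. But $\pi-\overline\pi=2\sqrt\theta$, and $\sqrt\theta$ is a unit. So no low path is real.

\subsection{Proof of Theorem \ref{ThmCM}.} Let $\delta$ be the expression in the theorem without the factor $\epsilon$. It equals $h_K\varphi(N)\prod_{\ell\mid N}\Phi(\ell^{r_0})/w_K$. The paths at the primes dividing $N$ can be prescribed independently, with $L_\ell=\OO$ at all other primes. Since $\Phi(\ell^r)\mid\Phi(\ell^{r+1})$, Lemma \ref{LemCM} shows that every degree is an integer multiple of $\delta$. It also shows that low paths give degree $\delta$ or $2\delta$, and that $\delta$ occurs exactly when there is a low real path at every $\ell\mid N$. By the preceding subsections, this fails precisely in the three cases listed in the theorem.

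The low real paths we constructed start at height $0$ for split $\ell$, and at height $\lfloor k/2\rfloor$ otherwise. Low paths with these starting heights also exist in the remaining cases. This gives a minimal torsion curve with the stated conductor.

Finally, a point of least degree has $\Phi(f)\leq2\prod\Phi(\ell^{r_0})$. For non-split $\ell$, this forces $r_\ell=r_0$ if $\ell$ is odd, and $r_\ell\leq r_0+1$ if $\ell=2$. The height of $L_\ell$ is at least $k-r_\ell$ in the inert case, and at least $k-1-r_\ell$ in the ramified case. This gives the divisibility for $2\mathfrak f$. \qed

\end{document}
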